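\documentclass[aps,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A lower bound on the thermalization time of the weakly nonlinear Klein-Gordon chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wave Turbulence theory predicts that, in the thermodynamic limit, the discrete nonlinear Klein-Gordon chain reaches equipartition in a time $T_\text{eq}\propto\epsilon^{-2}$, where $\epsilon$ is the strength of the nonlinearity. We prove, from the equations of motion and with no closure assumption, that $T_\text{eq}\geq\epsilon^{-23/12+\eta}$ for every mass and every $\eta>0$. The initial conditions have random mode energies and random phases, and the number of particles is sent to infinity first. The same bound holds for the energies of packets of modes in thermal equilibrium. For these we also prove that the initial relaxation rate is the one given by the linearized kinetic equation, on all long time scales up to $\epsilon^{-11/6+\eta}$. The proof is an expansion to arbitrarily high order in which each small divisor is broadened by an amount that depends on all the waves present. This confines the strong interactions near the inflection points of the dispersion relation to a small part of phase space.
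\end{abstract}

\maketitle

\section{Introduction}

Since the experiment of Fermi, Pasta, Ulam and Tsingou (FPUT) \cite{FPU}, a central question about anharmonic chains has been how long they take to share energy among their normal modes. Pistone, Chibbaro, Bustamante, L'vov and Onorato \cite{Pistone} studied it with Wave Turbulence (WT) theory for the FPUT chains and for the discrete nonlinear Klein-Gordon (DNKG) chain. In the thermodynamic limit they obtained $T_\text{eq}\propto\epsilon^{-2}$ and supported this law with simulations. The kinetic description of the DNKG chain has also been tested in \cite{ALS,MLL}; see \cite{Onorato,Fu} for reviews. These arguments rest on a statistical closure.

Rigorous results reach much shorter times \cite{BCM,GLM}. First-order averaging controls times of order $\epsilon^{-1}$. This is the scale obtained, uniformly in the number of particles $N$, for packets of FPUT modes \cite{MBC} and for the Toda integrals of a generic FPUT chain \cite{GMMP}. For the $\beta$-FPUT chain with $\epsilon=N^{-\gamma}$, $0<\gamma<1$, Vassilev and Wu \cite{VW} justify the kinetic equation to first order almost up to the time $\min(N,\epsilon^{-4/3})$. For pinned lattices there are long-time results on a single adiabatic invariant, essentially the number of phonons \cite{CM,GPP,HL}. That invariant does not prevent four-wave collisions from redistributing the energy. We are not aware of a published bound that goes beyond the exponent $1$ for the mode energies of the DNKG chain in the thermodynamic limit.

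In the present work we raise this exponent to $23/12$. We use the model, the type of initial conditions, the entropy and the order of limits of \cite{Pistone}. The result falls short of the predicted exponent by $1/12$, and it is a lower bound only. Unlike \cite{VW}, it concerns spectra that are flat after coarse graining, as those simulated in \cite{Pistone} are.

Several tools are borrowed. We bound remainders by the invariance of the Gibbs measure, as in \cite{MBC,LS}. We use Wick polynomials of a non-Gaussian measure \cite{LM,LMN}, and we estimate a resolvent expansion degree by degree, as is done for stochastic lattice gases \cite{LQSY}. The new ingredient deals with the inflection points of the dispersion relation. Near them two waves separate so slowly that the naive expansion parameter is of order one already at the time $\epsilon^{-4/3}$. We give a large broadening to such pairs, an intermediate one to the waves that easily produce them, and a small one to everything else.

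\section{The model}

We consider the periodic chain
\begin{equation}
H=\sum_{j=0}^{N-1}\Big[\frac12p_j^2+\frac12(q_j-q_{j+1})^2+\frac m2q_j^2+\frac\epsilon4q_j^4\Big],\qquad m>0 .
\end{equation}
The variables are scaled so that the mean energy per mode is one. Thus $\epsilon>0$ is the original quartic coefficient times the energy per mode. To leading order, the parameter $H_\text{nlin}/H_\text{lin}$ of \cite{Pistone} equals $3\epsilon/(4m(m+4))$. Averages in the Gibbs measure $\mu\propto e^{-H}$ are denoted by $\langle\cdot\rangle$.

\subsection{Fourier space}

With the unitary Fourier transform and $k\in(2\pi/N)\mathbb Z$ modulo $2\pi$, set
\begin{equation}\label{modes}
\omega(k)=\sqrt{m+2-2\cos k},\qquad u_k=\frac{\hat p_k-i\omega(k)\hat q_k}{\sqrt2},
\end{equation}
so that $|u_k|^2$ is the energy of mode $k$. We write $\omega_\epsilon$ for the dispersion relation with the renormalized mass $m_\epsilon=m+3\epsilon\lim_N\langle q_0^2\rangle$.

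\subsection{Initial conditions and equipartition time}

Following \cite{Pistone}, we draw the energies $e_k(0)$ independently and then keep them fixed. Their common law is that of a bounded, positive, nonconstant variable $X$ with mean one and integrable logarithm, for instance a uniform one. We put $u_k(0)=\sqrt{e_k(0)}\,e^{i\phi_k}$ with independent uniform phases, and $e_k(t)=\mathbb E|u_k(t)|^2$, where $\mathbb E$ averages over the phases. Let $e_k'$ be $e_k$ divided by its mean over $k$, and let
\begin{equation}
S(t)=-\frac1N\sum_k\log e'_k(t),\qquad T_\text{eq}=\inf\{t\ge0:\ S(t)\le\vartheta S(0)\}.
\end{equation}
The threshold $\vartheta\in(0,1)$ is arbitrary; it is about $10^{-2}$ in \cite{Pistone}.

\section{The Wave-Turbulence prediction and the main results}

For a real periodic function $\varphi\in C^2$, the energy fluctuation of the corresponding packet is
\begin{equation}
\Phi=N^{-1/2}\sum_k\varphi(k)\big(|u_k|^2-\langle|u_k|^2\rangle\big).
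\end{equation}
Let $C(t)=\langle\Phi(t)\Phi(0)\rangle$. The linearized kinetic equation \cite{ALS} predicts $C(0)-C(t)\simeq\epsilon^2t\,\mathcal Q(\varphi)$ for $1\ll t\ll\epsilon^{-2}$, where
\begin{equation}\label{Q}
\mathcal Q(\varphi)=\frac{9\pi}{16}\int\frac{\dd k_1\dd k_2\dd k_3}{(2\pi)^3}\,
\frac{(\psi_1+\psi_2-\psi_3-\psi_4)^2}{(\omega_1\omega_2\omega_3\omega_4)^2}\,
\delta_{\rm Dirac}(\omega_1+\omega_2-\omega_3-\omega_4).
\end{equation}
Here $\psi=\omega\varphi$ and $k_4=k_1+k_2-k_3$. In both theorems, $m>0$ and $\eta\in(0,1)$ are fixed and
\[
T=\epsilon^{-23/12+\eta}.
\]

\medskip\noindent\textbf{Theorem 1 (random phases).} {\it For almost every draw of the initial energies,
\begin{equation}\label{frozen}
\lim_{\epsilon\to0}\ \limsup_{N\to\infty}\ \sup_{0\le t\le T}\ \frac1N\sum_k|e_k(t)-e_k(0)|=0 .
\end{equation}
Moreover, $\liminf_{N\to\infty}T_\text{eq}\ge\epsilon^{-23/12+\eta}$ for all sufficiently small $\epsilon$.}

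\medskip\noindent\textbf{Theorem 2 (thermal equilibrium).} {\it

(a) As $\epsilon\to0$, $\ \limsup_N\sup_{0\le t\le T}N^{-1}\sum_k\big\langle|u_k(t)-e^{-i\omega_\epsilon(k)t}u_k(0)|^2\big\rangle\to0$.

(b) For small $\epsilon$ and all $t\geq0$,
\begin{equation}
\limsup_{N\to\infty}\big\langle|\Phi(t)-\Phi(0)|^2\big\rangle^{1/2}\le C_{m,\eta,\varphi}\big(\epsilon^{1/12}+t\,\epsilon^{23/12-\eta/2}\big).
\end{equation}

(c) If $\epsilon\to0$ and $\nu\to0$ with $\nu\ge\epsilon^{11/6-\eta}$, then
\begin{equation}\label{golden}
\limsup_{N\to\infty}\Big|\frac{\nu^2}{\epsilon^2}\int_0^\infty e^{-\nu t}\,[C(0)-C(t)]\,\dd t-\mathcal Q(\varphi)\Big|\to0 .
\end{equation}}

Part (c) is the kinetic prediction, with its constant, averaged over times of order $1/\nu$.

The proofs use a small parameter $\theta$, which will be slightly larger than $\epsilon^{1/3}$ in (a) and (b). We write $A\lesssim B$ for $A\le C|\log\theta|^CB$, and $A\asymp B$ when $A/B$ lies between two positive constants. Constants are uniform for masses near $m$. They may depend on $\eta$, on $\varphi$ and on the number of waves involved.

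From now until the proof of Theorem 1, $\omega$ and $u_k$ are defined with the mass $m_\epsilon$. This changes $u_k$ and $\Phi$ by $O(\epsilon)$ in $L^2(\mu)$.

\section{Resonances in the thermodynamic limit}

A \emph{wave} is a pair $z=(k,\sigma)$ with $\sigma=\pm$. Its frequency, velocity and curvature are
\[
w=\sigma\omega(k),\qquad v=\sigma\omega'(k),\qquad h=\sigma\omega''(k).
\]
The conjugate wave $\bar z=(-k,-\sigma)$ has the same $v$ and opposite $w$ and $h$. For a wave number, $|k|$ means the distance to $2\pi\mathbb Z$.

In this section $\theta^6\le\Delta\le1$ and $\alpha\in\mathbb R$. We use the following standard consequences of the Morse lemma, which hold uniformly on compact families of smooth functions $f$ on bounded domains. If $f$ has no critical point, then $\int(\Delta+|\alpha+f|)^{-1}\lesssim1$. If its critical points are nondegenerate, this integral is $\lesssim\Delta^{-1/2}$ in dimension one and $\lesssim1$ in dimension two.

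\subsection{The dispersion relation}

Differentiating $\omega^2$ twice gives $\omega\omega''=\cos k-\omega'^2$. Hence $\omega''$ vanishes only at $\pm k_*$, where $\cos k_*+1/\cos k_*=m_\epsilon+2$ and $0<k_*<\pi/2$. Two more differentiations give
\begin{equation}\label{derivs}
\omega'''(k_*)=-\frac{\sin k_*}{\omega(k_*)}\ne0,\qquad \omega''''(k_*)=\frac{3\cos k_*}{\omega(k_*)}\neq0 .
\end{equation}
We call the four waves with $k=\pm k_*$ \emph{inflection waves}, and put $d(z)=\min_\pm|k\mp k_*|$.

Every non-extremal value $v$ of $\omega'$ is taken at exactly two points $k,k'$, which we call \emph{partners}. Their cosines are the two roots of $c^2-2v^2c+(m_\epsilon+2)v^2-1=0$, so $\cos k+\cos k'=2v^2$. It follows that $\omega''(k)$ and $\omega''(k')$ have opposite signs, and that
\begin{equation}\label{partners}
\omega''(k)+\omega''(k')=\frac{\cos k-\cos k'}{2}\Big(\frac1{\omega(k)}-\frac1{\omega(k')}\Big)>0 .
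\end{equation}
Finally, the triangle inequality gives $(\omega_1+\omega_2+\omega_3)^2\ge8m_\epsilon+\omega(k_1+k_2+k_3)^2$. So, as noted in \cite{Pistone}, four waves with total wave number zero can be near resonance only if two have each sign.

\subsection{Pairs of waves}

Fix the signs of two waves and their total wave number $Q$, and regard $E=w_1+w_2$ as a function of $k_1$. Then $E'=v_1-v_2$ and $E''=h_1+h_2$. Put $\varrho=|Q|$ for opposite signs and $\varrho=\min_\pm|Q\mp2k_*|$ for equal signs.

A pair of two equal inflection waves is called \emph{degenerate}. By symmetry we may take it to be $z_1=z_2=(k_*,+)$. Near it, write $k_i=k_*+x_i$, $K=x_1+x_2$ and $y=x_1-x_2$. Then $E=\mathcal E(K,y^2)$ with $\mathcal E$ analytic, and by (\ref{derivs})
\begin{equation}\label{normal}
\partial_Y\mathcal E(K,Y)=aK+2bY+O(K^2+Y^2),\qquad a,b\ne0 .
\end{equation}
In particular, $|E'|\asymp|y|^3$ when $C|K|^{1/2}\le|y|\le c$.

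\medskip\noindent\textbf{Lemma 1.} {\it (a) $E'=E''=0$ only if $z_2=\bar z_1$ or the pair is degenerate.

(b) The value of $E$ at a degenerate pair is taken by no other pair with the same signs and the same $Q$.

(c) $\int\dd k_1\,(\Delta+|\alpha+E|)^{-1}\lesssim(\varrho\Delta)^{-1/2}$.}

\medskip\noindent\emph{Proof.} (a) If $v_1=v_2$, then $z_2$ is $z_1$, its partner, or the conjugate of one of these. Now use (\ref{partners}) and the signs of the two curvatures.

(b) Let $k$ run through $(-k_*,k_*)$, with partner $k'\in(k_*,2\pi-k_*)$. By (\ref{partners}), $k+k'$ is strictly monotone, so it stays in $(2k_*,2\pi-2k_*)$. For $Q=2k_*$ the only critical points of $E$ are therefore $k_*$ and $k_*+\pi$, and each is a strict global extremum.

(c) By (a), only two regions need attention. For opposite signs and $Q\to0$, the function $E/Q$ tends to $\pm\omega'$, whose critical points are nondegenerate. This gives $(|Q|\Delta)^{-1/2}$.

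Near a degenerate pair, put $y=|K|^{1/2}s$. For bounded $s$, the function $(E-\mathcal E(K,0))/K^2$ tends to $\pm as^2+bs^4$, whose critical points are nondegenerate. This gives $(|K|\Delta)^{-1/2}$. A dyadic region $|y|\asymp s\ge C|K|^{1/2}$ contributes $\lesssim\min(s/\Delta,s^{-3})\le(s^2\Delta)^{-1/2}$. $\square$

\subsection{Four-wave interactions}

Fix a wave $z$ and consider triples with $k_1+k_2+k_3=k$. Put $\Omega_z=w_1+w_2+w_3-w$. Integrals over triples include the sum over their signs.

The quartet $(z_1,z_2,z_3,\bar z)$ is \emph{degenerate} if it is a permutation of $(z_*,z_*,\bar z_*,\bar z_*)$ for an inflection wave $z_*$. Let $\rho$ be its distance from the degenerate quartets with the same signs, truncated at $1$, with $\rho=1$ if there are none. Each of its four waves has $d\le C\rho$. For two waves of equal sign define
\begin{equation}
R(z_1,z_2)=\min_\pm\big(|k_1+k_2\mp2k_*|+|k_1\mp k_*|^2+|k_2\mp k_*|^2\big)^{1/2},
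\end{equation}
and put $R=\infty$ for opposite signs. Note that $R\ge\max(d(z_1),d(z_2))$.

Near a degenerate quartet we may take $z,z_1,z_2,\bar z_3$ to have sign $+$ and wave numbers $k_*+x$, $k_*+x_i$. Then $x_1+x_2=x+x_3=K$. With $y=x_1-x_2$ and $y'=x-x_3$, equation (\ref{normal}) gives
\begin{equation}\label{factor}
\Omega_z=(y^2-y'^2)\,\gamma=-4(x_1-x)(x_2-x)\,\gamma,\qquad \gamma=aK+b(y^2+y'^2)+\dots,
\end{equation}
where $\gamma$ is analytic in $(K,y^2,y'^2)$ and the dots are of second order in these variables.

\medskip\noindent\textbf{Lemma 2.} {\it Write $d=d(z)$, and let $0<r\le C$.

(a) For $|\alpha|\le c$,
\begin{equation}\label{dos}
\int\frac{\rho}{\Delta+|\alpha+\Omega_z|}\lesssim1,\qquad \int\frac{1}{\Delta+|\alpha+\Omega_z|}\lesssim\frac1{d+\Delta^{1/3}} .
\end{equation}
For every $\alpha$ the second integral is $\lesssim\Delta^{-1/2}$.

(b) If two waves of the quartet have $R\le r$, and $\rho\ge Cr$, then $|\Omega_z|\ge c\rho^4$.

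(c) If $J$ is an interval within distance $r$ of $k_*$ or $-k_*$, then
\begin{equation}\label{window}
\int_{k_1\in J}\frac1{\Delta+|\Omega_z|}\lesssim|J|^{1/2}+\frac r{d^2},\qquad
\int_{R(z_1,z_2)\le r}\frac1{\Delta+|\Omega_z|}\lesssim\frac r{d^2}.
\end{equation}}

\noindent\emph{Proof.} (a) At a critical point of $\Omega_z$ one has $v_1=v_2=v_3$, and the Hessian determinant is $h_1h_2+h_2h_3+h_3h_1$. Suppose that also $\Omega_z=0$. We may assume that $z,z_1,z_2,\bar z_3$ have sign $+$.

If $\bar z_3$ is neither $z_1$ nor $z_2$, then $z_1=z_2$, and $\bar z_3$ is their partner, with wave number $k_1+s$, $|s|\le\pi$. The function $\omega'-v_1$ has one sign between $k_1$ and $k_1+s$, and the other between $k_1-s$ and $k_1$. Hence $\Omega_z=2\omega(k_1)-\omega(k_1+s)-\omega(k_1-s)\ne0$, a contradiction. So $\bar z_3\in\{z_1,z_2\}$, and the determinant is $-h_3^2$. It vanishes only at a degenerate quartet. By compactness, the first bound holds outside any fixed neighborhood of these quartets, if $c$ is small.

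Inside the neighborhood, take a dyadic region $\rho\asymp s$ and rescale the $x$'s by $s$. Then $s^{-3}\Omega_z$ is close to a nonzero multiple of $x_1^3+x_2^3-x_3^3-x^3$. At its critical points $|x_1|=|x_2|=|x_3|\asymp1$, and the determinant is proportional to $3x_1^2$ or $-x_1^2$. Each dyadic region therefore contributes $\lesssim s\cdot s^2\cdot s^{-3}=1$. The region $\rho\le\Delta^{1/3}$ has area $O(\Delta^{2/3})$. This proves the first bound, and the second follows because $\rho\geq cd$. For general $\alpha$, integrate Lemma 1(c) over $Q$.

(b) Near a degenerate quartet we have $|K|\le r^2$, $|y|\le2r$ and $|y'|\asymp\rho$, up to exchanging $y$ and $y'$. The claim follows from (\ref{factor}). Elsewhere it follows from Lemma 1(b) and continuity, since $r\le1/C$ is small.

(c) By (a) we may assume that $r$ is small. For the first integral, compactness reduces the problem to a neighborhood of a resonant quartet in which $z_1$ is an inflection wave. There are four cases.

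(i) $v_2\ne v_3$. Integration in $k_2$ gives a bound $\lesssim|J|$.

(ii) $v_2=v_3\ne v_1$ and $h_2+h_3\ne0$. By the Morse lemma, $\Omega_z=f(k_1)\pm s^2$, with $s$ a coordinate replacing $k_2$ and $f'\neq0$. The integral is $\lesssim\int_J|f|^{-1/2}\lesssim|J|^{1/2}$.

(iii) $v_2=v_3\ne v_1$ and $h_2+h_3=0$. If $(z_2,z_3)$ were a degenerate pair, resonance would require $\omega(3k_*)=\omega(k_*)$. This is impossible for $0<k_*<\pi/2$. So $z_3=\bar z_2$ and $z=z_1$, and nearby $|\Omega_z|\asymp|k_1-k|$. The integral is $\lesssim\min(1,r/d)$.

(iv) $v_1=v_2=v_3$. The quartet is degenerate. We use the coordinates of (\ref{factor}), in which one of $|x_1|,|x_2|,|x_3|$ is at most $r$. If $d\le Cr$, part (a) gives $1/d\lesssim r/d^2$. Let therefore $d=|x|\ge Cr$.

If $|x_1|\le r$, then $\gamma$ has a simple zero in $x_2$, at $x_2^0=-x_1+O(d^2)$. Hence $|\Omega_z|\asymp d\,|x_2-x|\,|x_2-x_2^0|$ with $|x-x_2^0|\asymp d$. The case $|x_2|\le r$ is symmetric. If $|x_3|\le r$, then $|K|\asymp|y'|\asymp d$, and $|\Omega_z|\asymp|y^2-y'^2|\,|y^2-Y_0|$ for a real $Y_0$ with $|Y_0|\asymp d$. In each case, at a fixed value of the restricted variable, $|\Omega_z|$ is at least $cd^2$ times the distance of the free variable from a set of at most four points. The integral is $\lesssim r/d^2$.

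For the second integral, case (iv) covers the neighborhood of the degenerate quartets. Outside it, $|\Omega_z|\ge c$ by (b), and the domain has area $O(r^3)$. $\square$

\section{Construction of almost conserved quantities}

\subsection{The equations of motion on Wick polynomials}

Let $L$ be the time derivative along the flow. It is skew-adjoint in $L^2(\mu)$. Put $u_z=(\hat p_k-iw\hat q_k)/\sqrt2$. The Wick monomials of $\mu$, written $:\!\cdots\!:$, are the derivatives at $\lambda=0$ of
\[
G_\lambda=e^{\lambda^q\cdot q+\lambda^p\cdot p}\big/\big\langle e^{\lambda^q\cdot q+\lambda^p\cdot p}\big\rangle .
\]
To a continuous symmetric kernel $F$ of degree $n$ we associate
\begin{equation}
P[F]=N^{-(n-1)/2}\sum_{k_1+\dots+k_n=\kappa}\ \sum_{\sigma_1,\dots,\sigma_n}F(z_1,\dots,z_n):\!u_{z_1}\cdots u_{z_n}\!:\,.
\end{equation}
Finite sums of kernels of different degrees are allowed. We treat two settings at once.
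\begin{itemize}
\item \emph{Packets:} $n$ is even, $\kappa=0$, and we put $\varpi=0$.
\item \emph{Modes:} $n$ is odd, $\kappa$ is arbitrary, $\varpi=\omega(\kappa)$, and squared norms are averaged over $\kappa$.
\end{itemize}
In both, $\Omega=w_1+\dots+w_n-\varpi$. We write $\|\cdot\|_\mu$ for the Gibbs norm. The norm $\|F\|$ is the $L^2$ norm, with the measure $\dd k/2\pi$ for each free wave number and a sum over signs.

\medskip\noindent\textbf{Lemma 3.} {\it Up to terms that vanish as $N\to\infty$, we have $\|P[F]\|_\mu\le C\|F\|$. If $F$ has a single degree $n$, then $\|P[F]\|_\mu^2=(n!+O(\epsilon))\|F\|^2$. Moreover,
\begin{equation}\label{generator}
\big\|(L+i\varpi)P[F]-P[-i\Omega F+\epsilon AF]\big\|_\mu\le C\epsilon^2\|F\| .
\end{equation}
The operator $A$ is the symmetrized sum of three terms. They replace one wave by three, two waves by two, and three waves by one. Each conserves the total wave number, integrates over the removed waves, and has a bounded continuous coefficient. The $2\to2$ coefficient is bounded by $C|w_1+w_2|$, where $z_1,z_2$ are the removed waves.}

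\medskip
The proof is in the Appendix. There is no term that removes four waves, because $\mu$ is invariant.

\subsection{A broadening that depends on the waves}

Define
\begin{equation}
\delta_1(d)=\min\Big(\frac{\theta^{11/2}}d,\ \frac{\theta^5}{d^{1/2}},\ \theta^4\Big),\qquad
\delta_2(r)=\min\Big(\frac{\theta^{11/2}}{r^3},\ \frac{\theta^5}r,\ \theta^4\Big).
\end{equation}
For a constant $0\le\nu\le\theta^4$, put
\begin{equation}
\delta^0=\sum_i\delta_1(d(z_i))+\sum_{i<j}\delta_2(R(z_i,z_j)),\qquad \delta=\nu+\delta^0,\qquad D=\delta+|\Omega| .
\end{equation}
These are continuous symmetric functions, and $c\theta^{11/2}\le\delta\le C\theta^4$. We measure sources in the norm
\[
\tn g^2=\int|g|^2\,\frac\delta D .
\]

\noindent\textbf{Proposition.} {\it If $F=g/(\delta+i\Omega)$, then $\tn{AF}\lesssim\theta^{-3}\tn g$.}

\medskip\noindent\emph{Proof.} We have $\tn g^2\asymp\int\delta D|F|^2$, and symmetrization does not increase $\tn\cdot$. Fix the waves that a given term of $A$ does not touch, which we call spectators. Label the configurations before and after the replacement by ``in'' and ``out''. By the Cauchy-Schwarz inequality it suffices to prove
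\begin{align}
1\to3:&\qquad\theta^6\int\frac{\delta_\text{out}}{D_\text{out}}\lesssim\delta_\text{in}D_\text{in},\label{c13}\\
3\to1:&\qquad\theta^6\,\frac{\delta_\text{out}}{D_\text{out}}\int\frac1{\delta_\text{in}D_\text{in}}\lesssim1,\label{c31}\\
2\to2:&\qquad\theta^6I_\text{in}I_\text{out}\lesssim1,\qquad I_\text{in}=\int\frac{|w_1+w_2|^2}{\delta_\text{in}D_\text{in}},\quad I_\text{out}=\int\frac{\delta_\text{out}}{D_\text{out}} .\label{c22}
\end{align}
The integrals run over the triple or pair with fixed total wave number. Write $\delta_\text{out}=\delta_\text{sp}+\delta_\text{new}$, where $\delta_\text{sp}\le\delta_\text{in}$ consists of $\nu$ and the terms that involve only spectators. We use repeatedly that $s\mapsto s/(s+|\Omega|)$ is increasing and subadditive.

\medskip\noindent\emph{The $1\to3$ term.} Let $z$ be the removed wave, $d=d(z)$, and $\delta'=\delta_\text{in}+\delta_\text{new}$. Since $\Omega_\text{out}=\Omega_\text{in}+\Omega_z$,
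\[
\delta'+|\Omega_z|\le(\delta'+|\Omega_\text{out}|)\,D_\text{in}/\delta_\text{in}.
\]
So (\ref{c13}) follows from
\begin{equation}\label{onshell}
\theta^6\int\frac{\delta_\text{in}}{\delta_\text{in}+|\Omega_z|}+\theta^6\int\frac{\delta_\text{new}}{\delta_\text{new}+|\Omega_z|}\lesssim\delta_\text{in}^2 .
\end{equation}
We have $\delta_\text{in}\ge\delta_1(d)$ and
\begin{equation}\label{lower}
s\,\delta_1(s)\ge\theta^6\quad(s\ge\theta^2),\qquad\delta_1(s)=\theta^4\quad(s\le\theta^2).
\end{equation}
Hence $\theta^6/(d+\delta_\text{in}^{1/3})\le\delta_\text{in}$, and (\ref{dos}) bounds the first term of (\ref{onshell}).

If $d\le\theta$, we use $\delta_\text{new}\le C\theta^4$ in the second term. By (\ref{dos}) it is $\lesssim\theta^{10}/(d+\theta^{4/3})\le\delta_1(d)^2$.

If $d\ge\theta$, we bound $\delta_\text{new}$ by a sum over dyadic $r$ of terms of three kinds:
\begin{itemize}
\item $\delta_1(r)$ on the set where a new wave is within $r$ of $\pm k_*$, for $r\ge\theta^2$;
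\item $\delta_2(r)$ on the set where a new wave and a spectator have $R\le r$, for $r\ge\theta$; this confines the new wave to intervals of length $O(r^2)$ within $r$ of $\pm k_*$;
\item $\delta_2(r)$ on the set where two new waves have $R\le r$, for $r\ge\theta$.
\end{itemize}
Since $r^{1/2}\delta_1(r)\le\theta^5$ and $r\delta_2(r)\le\theta^5$, (\ref{window}) shows that each term contributes $\lesssim\theta^5/d^2$ to the integral. There are $O(|\log\theta|)$ terms, and $\theta^{11}/d^2=\delta_1(d)^2$. This proves (\ref{onshell}).

\medskip\noindent\emph{The $3\to1$ term.} Let $z$ be the new wave, so that $\Omega_\text{in}=\Omega_\text{out}+\Omega_z$. If $|\Omega_\text{out}|\ge c$, the last assertion of Lemma 2(a) bounds the left side of (\ref{c31}) by $\theta^6\theta^4\theta^{-33/4}\le1$.

Otherwise we use $\delta_\text{out}\le D_\text{out}$ and $\delta_\text{in}\ge c\,\delta_1(\rho)$. Where $\rho\ge\theta^2$, (\ref{lower}) gives $\theta^6/\delta_\text{in}\le C\rho$, and the first bound in (\ref{dos}) applies. The region $\rho\le\theta^2$ has area $O(\theta^4)$ and contributes $O(\theta^{6+4-8})$.

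\medskip\noindent\emph{The $2\to2$ term.} Here $\Omega=\alpha+E$, with $\alpha$ fixed by the spectators and by $\varpi$. We distinguish three types of pairs:
\begin{itemize}
\item[(A)] equal signs, at distance at least $c$ from the degenerate pairs; here we redefine $\varrho=1$;
\item[(B)] opposite signs;
\item[(C)] equal signs, near a degenerate pair; here we redefine $\varrho=r^2=|K|+\theta^2$.
\end{itemize}
Put $\delta_*=\delta_\text{sp}+\theta^{11/2}$ in cases (A) and (B), and $\delta_*=\delta_\text{sp}+\delta_2(r)$ in case (C). The three types contribute to $I_\text{in}$ at most, up to logarithms,
\begin{equation}\label{Iin}
\text{(A)}\ \ \delta_*^{-3/2},\qquad\text{(B)}\ \ \varrho^{3/2}\delta_*^{-3/2},\qquad\text{(C)}\ \ r^{-1}\delta_*^{-3/2}.
\end{equation}
Bounds (A) and (B) follow from Lemma 1, because $|w_1+w_2|\le C\varrho$ for opposite signs.

In case (C), $R^2\asymp|K|+y^2$. On $|y|\le Cr$ we have $\delta_\text{in}\ge c\delta_*$. There we use Lemma 1(c) if $|K|\ge\theta^2$. If $|K|\le\theta^2$, we use the length of the interval and $\delta_*\asymp\theta^4$. A dyadic region $|y|\asymp s\ge Cr$ contributes
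\[
\lesssim\frac1{s^3(\delta_\text{sp}+\delta_2(s))}\le\frac1{r^3\delta_*}\lesssim r^{-1}\delta_*^{-3/2},
\]
because $s^3\delta_2(s)$ is nondecreasing and $\delta_*\le Cr^4$. This proves (\ref{Iin}). Since $\delta_2(r)\ge\theta^{11/2}/r$ for $\theta\le r\le1$, it follows that always $I_\text{in}\lesssim\theta^{-33/4}$.

Similarly, each type contributes to $I_\text{out}$ at most
\begin{equation}\label{Iout}
\theta^2\varrho^{-1/2}\quad\text{always},\qquad(\delta_\text{sp}+\theta^{9/2})^{1/2}\varrho^{-1/2}\quad\text{if }\varrho\ge C_1\theta^{1/2},
\end{equation}
where $C_1$ is a large constant. The first bound uses only $\delta_\text{out}\le C\theta^4$. For the second, note that $\delta_\text{new}\le C\theta^{9/2}$ unless one new wave is within $\theta^{1/2}$ of an inflection wave $z_*$. In that event the other is at distance at least $c\varrho$ from $z_*$ and $\bar z_*$. The velocity has a nondegenerate global extremum at these two waves, so $|E'|\ge c\varrho^2$. This set contributes $\lesssim\theta^4\varrho^{-2}\le\theta^{9/4}\varrho^{-1/2}$.

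We now multiply. The part of $I_\text{in}$ with $|\Omega|\ge c$ is $O(\theta^{-11/2})$, while $I_\text{out}=O(1)$. The part of $I_\text{out}$ with $|\Omega|\ge c$ is $O(\theta^4)$, while $I_\text{in}\lesssim\theta^{-33/4}$. Both products satisfy (\ref{c22}).

In the remaining parts the two pairs are nearly resonant with each other, so they have the same signs. By Lemma 1(b), for small $c$ they can be taken to be of the same type. Equations (\ref{Iin}) and (\ref{Iout}) then give the following bounds on $\theta^6I_\text{in}I_\text{out}$:
\begin{align*}
&\text{(A), or (B) with }\varrho\ge C_1\theta^{1/2}:&&\theta^6\big(\delta_*^{-1}+\theta^{9/4}\delta_*^{-3/2}\big)\lesssim\theta^{1/2}+1,\\
&\text{(B) with }\varrho\le C_1\theta^{1/2}:&&\theta^{8}\varrho\,\theta^{-33/4}\lesssim\theta^{1/4},\\
&\text{(C) with }\varrho\ge C_1\theta^{1/2}:&&\theta^6r^{-2}\big(\delta_*^{-1}+\theta^{9/4}\delta_*^{-3/2}\big)\lesssim\theta^{1/2}r+r^{5/2},\\
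&\text{(C) with }\varrho\le C_1\theta^{1/2}:&&\theta^8r^{-2}\delta_*^{-3/2}\lesssim(\theta/r)^{1/2}.
\end{align*}
In the third line $\delta_2(r)\asymp\theta^{11/2}/r^3$, and in the fourth $\delta_2(r)\asymp\theta^5/r$ and $r\ge\theta$. All four bounds are $\lesssim1$. $\square$

\subsection{The first source term}

In the packet setting let $F_0$ be the kernel of $\Phi$. In the mode setting let $F_0(k,+)=d(k)^2$ and $F_0(k,-)=0$, so that $P[F_0]=d(\kappa)^2u_\kappa$. In both cases $\Omega F_0=0$. Put $g_1=\epsilon AF_0$.

For packets the $2\to2$ term vanishes, since $w_1+w_2=0$. The nonlinear term of $\dot u_z$ is $-\epsilon\,\widehat{(q^3)}_k/\sqrt2$, and $\hat q_k=\sum_\sigma iu_z/(\sqrt2\,w)$. This gives
\begin{equation}\label{source}
g_1=\frac{i\epsilon}{16}\,\frac{\sum_{j=1}^4\varphi(\sigma_jk_j)\,w_j}{w_1w_2w_3w_4}.
\end{equation}
For modes, $g_1$ is a function of a triple, which we complete to a quartet with the conjugate of $(\kappa,+)$. In both settings $|g_1|\le C\epsilon\rho^2$. For packets this holds because $\varphi\in C^2$ and the constant and linear Taylor terms cancel at a degenerate quartet.

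\medskip\noindent\textbf{Lemma 4.} {\it We have
\[
\int|g_1|^2\frac{\delta^0}{\delta^0+|\Omega|}\lesssim\epsilon^2\theta^{11/2},\qquad \tn{g_1}^2\lesssim\epsilon^2(\nu+\theta^{11/2}).
\]}

\noindent\emph{Proof.} Decompose $\delta^0$ dyadically as before. Consider the integral of $\rho^4/(\Delta+|\Omega|)$ over a set of quartets.

If one wave has $d\le r$, we fix that wave and apply (\ref{dos}). The integral is $\lesssim r$.

If two waves have $R\le r$, the part with $\rho\le Cr$ is $\lesssim r^4$ by the same argument. On the remaining part, Lemma 2(b) bounds the integrand by a constant, and the volume is $O(r^3)$.

The first claim follows from $r\delta_1(r)\le\theta^{11/2}$ and $r^3\delta_2(r)\le\theta^{11/2}$. The contribution of $\nu$ is bounded by (\ref{dos}). $\square$

\section{The time scale of thermalization}

Let $\theta\ge\theta_0=\epsilon^{(1-\eta/2)/3}$, so that $\epsilon\theta^{-3}\le\epsilon^{\eta/2}$. With $n=\lceil6/\eta\rceil$, define
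\begin{equation}
F_j=\frac{g_j}{\delta+i\Omega},\qquad g_{j+1}=\epsilon AF_j,\qquad F=F_1+\dots+F_n .
\end{equation}
The Proposition gives
\begin{equation}\label{iterates}
\|\delta F_j\|\le C\tn{g_j}\lesssim\epsilon^{(j-1)\eta/2}\,\tn{g_1},\qquad\|g_{n+1}\|\le C\theta^{-11/4}\tn{g_{n+1}}\le C\epsilon^2 .
\end{equation}
Since $-i\Omega F_j+\epsilon AF_j=\delta F_j-g_j+g_{j+1}$, the sum telescopes. By Lemma 3, as $N\to\infty$,
\begin{equation}\label{main}
(L+i\varpi)P[F_0+F]=P[\delta F]+O\big(\epsilon^2(1+\|F\|)\big)\quad\text{in }\|\cdot\|_\mu .
\end{equation}

\subsection{Proof of Theorem 2(a) and (b)}

Take $\theta=\theta_0$ and $\nu=0$. Lemma 4 and (\ref{iterates}) give $\|\delta F\|\lesssim\epsilon\theta^{11/4}$, and therefore $\|F\|\lesssim\epsilon\theta^{-11/4}$. Integrate (\ref{main}) along the flow and use the invariance of $\mu$. For large $N$ and all $t\ge0$,
\begin{equation}
\big\|e^{i\varpi t}P[F_0](t)-P[F_0](0)\big\|_\mu\lesssim\epsilon\theta^{-11/4}+t\,\epsilon\theta^{11/4}.
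\end{equation}
Including the logarithms, the right side is at most $C(\epsilon^{1/12}+t\epsilon^{23/12-\eta/2})$. For packets this is (b).

For modes it proves (a) with the weight $d(k)^4$ inside the sum. Each summand in (a) is bounded, so the modes with $d(k)\le d_0$ contribute $O(d_0)$. Letting $d_0\to0$ after $\epsilon\to0$ removes the weight. Returning from $m_\epsilon$ to $m$ in (\ref{modes}) costs $O(\epsilon)$ in both statements. $\square$

\subsection{Proof of Theorem 2(c)}

By the spectral theorem,
\[
\nu^2\int_0^\infty e^{-\nu t}[C(0)-C(t)]\,\dd t=\nu\,\|(\nu-L)^{-1}L\Phi\|_\mu^2 .
\]
It is enough to find $(\nu-L)^{-1}L\Phi$ up to an error $o(\epsilon\nu^{-1/2})$. The $O(\epsilon)$ change of $\Phi$ caused by the renormalized mass is such an error.

Take $\theta=\max(\theta_0,\nu^{1/4})$. Then $\nu\le\theta^4$, and $\theta^{11/2}/\nu$ is bounded by a positive power of $\theta$. The first bound of Lemma 4 for $j=1$, and (\ref{iterates}) for $j\ge2$, give
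\[
\|\delta^0F\|=o(\epsilon\nu^{1/2}),\qquad\Big\|F-\frac{g_1}{\nu+i\Omega}\Big\|=o(\epsilon\nu^{-1/2}).
\]
Equation (\ref{main}) reads $(\nu-L)P[F]=L\Phi-P[\delta^0F]+O(\epsilon^2)$. Since $\|(\nu-L)^{-1}\|\le1/\nu$,
\[
(\nu-L)^{-1}L\Phi=P\big[g_1/(\nu+i\Omega)\big]+o(\epsilon\nu^{-1/2}).
\]
By Lemma 3, it remains to find the limit of $24\,\epsilon^{-2}\int|g_1|^2\nu/(\nu^2+\Omega^2)$. Only the six patterns with two signs of each kind contribute. By (\ref{source}) they give the constant $24\cdot6\pi/256=9\pi/16$ in (\ref{Q}).

To justify the passage to the Dirac function, use the variables of (\ref{Q}) and factor out the trivial resonances:
\[
\Omega=s\,\Gamma,\qquad s=\sin\frac{k_1-k_3}2\,\sin\frac{k_2-k_3}2 .
\]
Here $\Gamma$ is locally analytic and $|g_1|\le C\epsilon|s|$. Zero is a regular value of $\Gamma$. Indeed, $\Gamma=\nabla\Gamma=0$ would make $\Omega$ and its gradient vanish. By the proof of Lemma 2(a) this forces $s=0$, and then the Hessian of $\Omega$ vanishes too. The quartet would be degenerate, but there $\nabla\Gamma\ne0$ by (\ref{factor}).

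A dyadic decomposition in $|s|$ now shows that the region $|s|\le s_0$ contributes $O(s_0)$, uniformly in $\nu$ and in masses near $m$. On the complement, the coarea formula gives the limit. $\square$

\subsection{Proof of Theorem 1}

We return to the definition (\ref{modes}) with the mass $m$. We couple the random-phase solution $(q',p')$ to a Gibbs solution $(q,p)$ on the box $\Lambda=\{|j|\le\ell\}$, where $\ell=\lceil C_2T\rceil$ and $C_2$ is large.

\emph{Initial data.} Almost surely, $N^{-1}\sum_ke_k(0)f(k)\to\int f\,\dd k/2\pi$ for every continuous $f$. By the central limit theorem for the independent phases, the data on $\Lambda$ converge as $N\to\infty$, with all moments, to the harmonic Gibbs measure. On $\Lambda$, that measure is within $C\epsilon\ell^{1/2}=o(1)$ of $\mu$ in total variation (see the Appendix). So there is a coupling, and an event of probability $1-o(1)$, on which the two data on $\Lambda$ differ by an amount that vanishes in every $L^p$ as $N\to\infty$.

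By stationarity, for each fixed $n$ the means of $\sup_{t\le T}q_j^{2n}$ and $\sup_{t\le T}p_j^{2n}$ are $O(T)$. A union bound lets us also require that $|q_j|,|p_j|\le\epsilon^{-1/2}$ on $\Lambda\times[0,T]$. Call the resulting event $\mathcal G$.

\emph{Propagation.} Put $\xi=q'-q$ and
\[
\mathcal H_j=\tfrac12\dot\xi_j^2+\tfrac12(\xi_j-\xi_{j+1})^2+\tfrac m2\xi_j^2+\epsilon\big(\tfrac32q_j^2\xi_j^2+q_j\xi_j^3+\tfrac14\xi_j^4\big).
\]
The last bracket is at least $\xi_j^4/12$. The only anharmonic term in $\dot{\mathcal H}_j$ is $\epsilon p_j(3q_j\xi_j^2+\xi_j^3)$. On $\mathcal G$ we therefore have $\dot{\mathcal H}_j\le C(\mathcal H_{j-1}+\mathcal H_j+\mathcal H_{j+1})$ for $|j|<\ell$.

Energy conservation and translation invariance bound the mean of every $\mathcal H_j$ at all times. Apply Gronwall's lemma to $\sum_{|j|<\ell}e^{-|j|}\mathcal H_j$. For $t\le T$, the mean of $1_{\mathcal G}\mathcal H_0(t)$ is at most $Ce^{CT-\ell}$, plus a term that vanishes as $N\to\infty$.

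\emph{Conclusion.} For either ensemble, let $Z(t)$ be the mean of $N^{-1}\sum_ke^{i\omega_\epsilon(k)t}u_k(t)\overline{u_k(0)}$. By translation invariance, $Z(t)$ is the mean of $q_0(t)Y+p_0(t)Y'$, where $Y,Y'$ are linear in the initial data. Their symbols are bounded on the real axis and analytic in a strip. Hence their coefficients are $O(e^{CT-c|j|})$, and their fourth moments are bounded in both ensembles.

On $\mathcal G$, the two solutions give the same $q_0(t),p_0(t),Y,Y'$ up to $o(1)$ in $L^2$. The complement of $\mathcal G$ contributes $o(1)$ by H\"older's inequality. Theorem 2(a) gives $Z=1+o(1)$ for the Gibbs ensemble, so the same holds for random phases, uniformly for $t\le T$.

Energy conservation also gives $\limsup_NN^{-1}\sum_ke_k(t)\le1+C\epsilon$. Expanding the square,
\[
\frac1N\sum_k\mathbb E\,|u_k(t)-e^{-i\omega_\epsilon(k)t}u_k(0)|^2=o(1),
\]
and (\ref{frozen}) follows from the Cauchy-Schwarz inequality.

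Finally, $S=N^{-1}\sum_kf(e'_k)$ with $f(e)=e-1-\log e\ge0$. Choose $M$ so that the mean of $\min(f(X),M)$ exceeds $\vartheta$ times the mean of $f(X)$. The function $\min(f,M)$ is Lipschitz. By (\ref{frozen}) and the law of large numbers, $S(t)>\vartheta S(0)$ on $[0,T]$ for small $\epsilon$ and large $N$. $\square$

\section{Conclusions}

We have proved that the DNKG chain in the thermodynamic limit needs a time at least $\epsilon^{-23/12+\eta}$ to reach equipartition from random-phase initial conditions. We have also shown that equilibrium fluctuations start to relax at exactly the four-wave kinetic rate, on time scales up to $\epsilon^{-11/6+\eta}$. Both results hold for every positive mass and support the law $T_\text{eq}\propto\epsilon^{-2}$ of \cite{Pistone} for this model.

The missing $1/12$ comes from waves within about $\epsilon^{1/3}$ of the inflection points. Our expansion broadens the repeated scattering of such pairs and does not resum it. We do not expect the exponent $23/12$ to be optimal. Reaching the exponent $2$, proving an upper bound on $T_\text{eq}$, and treating spectra that are far from equilibrium after coarse graining remain open.

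\section*{Appendix}

\emph{Cumulants.} Each one-site conditional measure of $\mu$ in the $q$ variables has a potential with second derivative at least $m+2$, and the nearest-neighbor couplings have modulus one. The covariance estimate of \cite{Menz} then states that
\begin{equation}\label{cov}
|\mathrm{Cov}(f,f')|\le\sum_{i,j}(m-\nabla^2)^{-1}_{ij}\,\|\partial_{q_i}f\|_\mu\|\partial_{q_j}f'\|_\mu
\end{equation}
for functions of $q$, where $\nabla^2$ is the lattice Laplacian. The kernel decays exponentially. The even moments of linear forms are bounded by their harmonic values \cite{BL}.

Any $n$ sites can be split into two groups separated by at least $1/n$ of their diameter. By (\ref{cov}), joint cumulants of on-site monomials therefore decay exponentially in the diameter. They are summable with one site fixed, uniformly in $N$ and $\epsilon\le1$. Differentiation in $\epsilon$ inserts the extra argument $-\sum_jq_j^4/4$. So each cumulant differs from its harmonic value by $O(\epsilon)$ in this $\ell^1$ norm. The one-site marginals converge as $N\to\infty$, because the transfer operator is positivity improving and of trace class.

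\emph{Total variation.} If an event $B$ depends only on the sites in $\Lambda$, then $\partial_\epsilon\mu(B)=-\frac14\mathrm{Cov}(1_B,\sum_jq_j^4)$. The sum over $\Lambda$ has variance $O(\ell)$. The sum over the complement may be replaced by its conditional mean $f(q_{-\ell},q_\ell)$. The derivatives of $f$ are the conditional covariances of that sum with $q_{\pm(\ell+1)}$. They are bounded in $L^2$ by (\ref{cov}) for the conditional measure, so $f$ has bounded variance. Hence $|\partial_\epsilon\mu(B)|\le C\ell^{1/2}$.

\emph{Proof of Lemma 3.} The mean of a product of two Wick monomials is a sum of products of cumulants, over the partitions in which every block meets both monomials \cite{LM}. By Schur's test, each block is a bounded operator between the $\ell^2$ spaces of its two groups of sites; compare \cite{LMN}. Blocks with more than two elements have norm $O(\epsilon)$. The covariance of the $u_z$ is the identity up to $O(\epsilon)$. This proves the two statements on norms.

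Let $\langle\cdot\rangle_\lambda$ be the average in the measure $G_\lambda\mu$, and let $\partial_j=\partial/\partial\lambda_j^q$. From the definition of $G_\lambda$,
\[
q_j^3G_\lambda=\big(\partial_j^3+3\langle q_j\rangle_\lambda\partial_j^2+3\langle q_j^2\rangle_\lambda\partial_j+\langle q_j^3\rangle_\lambda\big)G_\lambda ,
\]
and similarly for $q_j$ and $p_j$. Insert these identities in $LG_\lambda=(\lambda^q\cdot\dot q+\lambda^p\cdot\dot p)G_\lambda$. The terms without derivatives add up to $\langle LG_\lambda\rangle G_\lambda$, which vanishes because $\mu$ is invariant. Therefore
\begin{equation}\label{LG}
LG_\lambda=\sum_j\Big[\lambda_j^q\frac{\partial}{\partial\lambda_j^p}-\big((m-\nabla^2)\lambda^p\big)_j\partial_j-\epsilon\lambda_j^p\big(\partial_j^3+3\langle q_j\rangle_\lambda\partial_j^2+3\langle q_j^2\rangle_\lambda\partial_j\big)\Big]G_\lambda .
\end{equation}
When (\ref{LG}) is differentiated at $\lambda=0$, each factor $\lambda$ removes an argument of the kernel and each $\partial_j$ creates one. Put $\chi=(m_\epsilon-\nabla^2)^{-1}\lambda^q$. By the cumulant bounds,
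\[
\langle q_j\rangle_\lambda=\chi_j+\dots,\qquad\langle q_j^2\rangle_\lambda=\langle q_j^2\rangle+\chi_j^2+\dots,
\]
where each Taylor coefficient of the omitted terms is $O(\epsilon)$ in $\ell^1$. The term $\langle q_j^2\rangle$ renormalizes the mass, and the linear part of $L+i\varpi$ becomes $-i\Omega$.

For fixed relative positions, an omitted term restricts the kernel to a diagonal and places the new arguments at the site $j$. This operation is bounded on $\ell^2$. Summing over the relative positions gives the error in (\ref{generator}).

What remains is $-\epsilon\sum_j\lambda_j^p(\partial_j^3+3\chi_j\partial_j^2+3\chi_j^2\partial_j)$, which defines $\epsilon A$. In terms of waves, removal by $\lambda^p$ gives a factor $1/\sqrt2$, removal by $\chi$ gives $-i/(\sqrt2\,w)$, and creation gives $i/(\sqrt2\,w)$. Since $F$ is symmetric, the $2\to2$ coefficient is proportional to
\[
\frac1{w_1}+\frac1{w_2}=\frac{w_1+w_2}{w_1w_2}.
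\]
For continuous kernels, the sums over wave numbers converge uniformly to the corresponding integrals. $\square$

\end{document}
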